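\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\Om{\Omega}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\F{\mathcal F}
\newcommand\HH{\mathcal H}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\tr{\operatorname{tr}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Jacobi matrices and symmetric functions]{Two-sided Jacobi matrices and orthogonal systems in the algebra of symmetric functions}
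\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Olshanski found a five-parameter family of orthogonal bases in the algebra of symmetric functions whose top degree terms are the Schur functions. We show that every two-sided Jacobi matrix, with no restriction on the growth of its entries, produces such a basis, together with a probability measure in whose $L^2$ space the basis is complete. Conversely, up to a change of generators, these are all the orthogonal bases obeying the Giambelli formula. The measure has compact support exactly when the matrix is a scalar plus a trace class operator, and then it comes from a determinantal point process. As an application we obtain orthogonality measures for Rains' lifted Koornwinder functions with $t=q$.
\end{abstract}

\maketitle

\section{Introduction}

By Favard's theorem, systems of orthogonal polynomials on the line correspond to one-sided Jacobi matrices. The purpose of this paper is to prove a counterpart of this theorem for $\Sym$, the real algebra of symmetric functions. The Jacobi matrices become two-sided. The big $q$-Jacobi symmetric functions of Olshanski \cite{O17} correspond to one particular five-parameter family of such matrices.

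\subsection{Orthogonal systems in $\Sym$}

We write $S_\la$ for the Schur functions and $p_k$ for the power sums. Since $\Sym=\R[p_1,p_2,\dots]$, its elements are continuous functions on the product space $\R^\infty$ with coordinates $p_1,p_2,\dots$\,.

\begin{definition}\label{def1}
Let $\{\Phi_\la\}$ be a basis of $\Sym$ with $\Phi_\la=S_\la+\text{lower degree terms}$, and let $\E(F)$ be the coefficient of $\Phi_\varnothing=1$ in $F\in\Sym$. The basis is a \emph{formal orthogonal system} if
$$
\E(\Phi_\la\Phi_\mu)=\de_{\la\mu}h_\la,\qquad h_\la>0.
$$
An \emph{orthogonality measure} is a Borel probability measure $M$ on $\R^\infty$ such that $\int F\,dM=\E(F)$ for all $F\in\Sym$.

Two systems are \emph{equivalent} if one is the image of the other under an automorphism of $\Sym$ of the form $p_k\mapsto p_k+\text{lower degree terms}$.
\end{definition}

Equivalent systems have the same norms and structure constants. Their orthogonality measures correspond under a homeomorphism of $\R^\infty$.

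\subsection{The case of $N$ variables and the Giambelli formula}

Monic orthogonal polynomials $\pi_0,\pi_1,\dots$ on the line give the orthogonal polynomials
\begin{equation}\label{det}
\pi_{\la\mid N}(x_1,\dots,x_N)=\frac{\det[\pi_{\la_i+N-i}(x_j)]_{i,j=1}^N}{\prod_{i<j}(x_i-x_j)},\qquad \ell(\la)\le N,
\end{equation}
in the algebra $\Sym(N)$ of symmetric polynomials. They satisfy the Giambelli formula \cite[\S3]{SV}, \cite[Ch.~I, \S3, Example 21]{M}. For a family $\{\Phi_\la\}$ this is the identity, in Frobenius notation,
\begin{equation}\label{giam}
\Phi_{(i_1,\dots,i_d\mid j_1,\dots,j_d)}=\det\big[\Phi_{(i_r\mid j_s)}\big]_{r,s=1}^d .
\end{equation}
It does not involve $N$. Hence it holds for every system obtained from \eqref{det} by a limit transition or by analytic continuation in $N$. It is also preserved by equivalence.

\subsection{Results}

By a \emph{Jacobi matrix} we mean the operator
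\begin{equation}\label{J}
Jv_n=v_{n+1}+b_nv_n+a_nv_{n-1},\qquad n\in\Z,\quad a_n>0,\quad b_n\in\R,
\end{equation}
on a vector space with basis $\{v_n\}$. The content of a box $\square=(i,j)$ is $c(\square)=j-i$. The following statement summarizes Theorems \ref{thmA}, \ref{thmM}, \ref{thmB} and \ref{thmC}.

\medskip
\noindent\textbf{Theorem.} {\itshape
{\rm(i)} Every Jacobi matrix $J$ determines a formal orthogonal system $\{\Phi^J_\la\}$ satisfying \eqref{giam}, with $h_\la=\prod_{\square\in\la}a_{c(\square)}$. It has an orthogonality measure $M$ such that $\{\Phi^J_\la\}$ is an orthogonal basis of $L^2(\R^\infty,M)$.

{\rm(ii)} Every formal orthogonal system satisfying \eqref{giam} is equivalent to some $\{\Phi_\la^J\}$. The matrix $J$ is unique up to adding a scalar.

{\rm(iii)} The measure $M$ has compact support if and only if $\sum_n(\sqrt{a_n}+|b_n-b|)<\infty$ for some $b\in\R$. In this case an equivalent system, evaluated on point configurations, is an orthogonal basis in the $L^2$ space of a determinantal measure on the subsets of the nonzero spectrum of $J-b$.}
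\medskip

Thus the five parameters of \cite[Theorem 4.1]{O17} are replaced by two arbitrary sequences, and no further enlargement is possible within the class \eqref{giam}. Without the hypothesis \eqref{giam}, claim (ii) is false (Example \ref{poisson}). In claim (iii), the $q$-lattice of \cite{O17} can be replaced by any infinite set $\De\subset\R\setminus\{0\}$ with $\sum_{x\in\De}|x|<\infty$, and the correlation kernel by any nondegenerate integrable projection kernel on $\De$ (Theorem \ref{thmK}).

\subsection{Earlier work}

The Laguerre and Meixner symmetric functions were constructed in \cite{O12}. After \cite{O17}, Cuenca and Olshanski \cite{CO} added the $q$-Racah, $q$-Meixner and Al-Salam--Carlitz families. In the $q$-Racah case their measures are degenerate: the functions with a long first row vanish on the support. They also raised the question of which polynomial families can be lifted to $\Sym$. Corollary \ref{lift} gives a necessary and sufficient condition, and \S\ref{racah} gives nondegenerate measures at the $q$-Racah level.

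Rains \cite[\S7]{R} lifted the Koornwinder polynomials to $\Sym$, with orthogonality in the sense of a linear functional. For $t=q$ we show in \S\ref{AW} that positive definiteness of this functional yields a measure. Sergeev and Veselov \cite[\S5]{SV} lifted \eqref{det} algebraically when the recurrence coefficients are rational functions of the index. The big $q$-Jacobi functions were extended to the Macdonald basis with $t\ne q$ in \cite{O21}. That is a generalization in another direction, which our results do not cover.

Several of our tools are borrowed. The semi-infinite wedge space is classical, see \cite{Ok}. Breuer and Duits \cite{BD} discovered that two-sided limits of recurrence matrices govern the fluctuations of orthogonal polynomial ensembles; Proposition \ref{finite} rests on the same locality principle. The realization of a determinantal process as a spectral measure in a fermionic Fock space is known, see Neretin \cite{N}. The Giambelli formula for the \emph{averages} $\E(S_\la)$, and its link with integrable kernels, are studied in \cite{BOS}, \cite{BL}.

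\section{Symmetric functions $\Phi_\la^J$}

\subsection{Notation}

Until \S\ref{formal} the numbers $a_n$ in \eqref{J} may be arbitrary reals. Let $\F$ be the vector space with basis
$$
v_\la=v_{\la_1-1}\wedge v_{\la_2-2}\wedge v_{\la_3-3}\wedge\cdots,
$$
graded by $|\la|$. Let $Av_n=\sum_mA_{mn}v_m$ be a band matrix. We define an operator $\wh A$ on $\F$ by
\begin{equation}\label{hat}
\wh Av_\la=\sum_{i\ge1}\ \sum_{m\ne\la_i-i}A_{m,\la_i-i}\,v_\la^{(i,m)}
+\sum_{i\ge1}\big(A_{\la_i-i,\la_i-i}-A_{-i,-i}\big)v_\la,
\end{equation}
where $v_\la^{(i,m)}$ is the wedge $v_\la$ with its $i$th factor replaced by $v_m$. Both sums have finitely many nonzero terms.

\subsection{Comparison with $N$ variables}

Let $J_N$ be the submatrix of $J$ with indices $n\ge-N$. It determines monic polynomials by
\begin{equation}\label{rec}
x\pi_\ell=\pi_{\ell+1}+b_{\ell-N}\pi_\ell+a_{\ell-N}\pi_{\ell-1},\qquad \pi_{-1}=0,\quad\pi_0=1,
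\end{equation}
and hence the basis \eqref{det} of $\Sym(N)$. Put
$$
c_{k,N}=\sum_{n=-N}^{-1}(J_N^k)_{nn}.
$$
Let $r_N:\F\to\Sym(N)$ send $v_\la$ to $\pi_{\la\mid N}$ if $\ell(\la)\le N$, and to $0$ otherwise.

\begin{proposition}\label{finite}
If $N\ge\ell(\la)+k$, then $r_N(\wh{J^k}v_\la)=(p_k-c_{k,N})\pi_{\la\mid N}$.
\end{proposition}

\begin{proof}
The product of $\sum_j x_j^k$ and the determinant in \eqref{det} is a sum of $N$ determinants. In the $i$th one, the polynomial $\pi_{n+N}$ with $n=\la_i-i$ is replaced by
$$
x^k\pi_{n+N}=\sum_m(J_N^k)_{mn}\pi_{m+N}.
$$
After subtracting $c_{k,N}$ we get \eqref{hat} with $A=J_N^k$ and $i\le N$.

In \eqref{hat}, an off-diagonal term can be nonzero only if $m$ is not among the numbers $\la_j-j$. This forces $m\ge-\ell(\la)$, and hence $i\le\ell(\la)+k\le N$. The diagonal terms cancel for $i>\ell(\la)$. So only entries $A_{mn}$ with $m\ge-\ell(\la)\ge k-N$ matter. For these, $(J_N^k)_{mn}=(J^k)_{mn}$, because a path of $k$ steps ending at $m$ cannot go below $-N$.
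\end{proof}

Taking $N$ large, we see that the operators $\wh J,\wh{J^2},\dots$ commute. We may therefore define
$$
\Theta:\Sym\to\F,\qquad F(p_1,p_2,\dots)\mapsto F(\wh J,\wh{J^2},\dots)\,v_\varnothing .
$$
If all $a_n$ and $b_n$ vanish, the $\pi_{\la\mid N}$ are the Schur polynomials, and Proposition \ref{finite} gives $\Theta(S_\la)=v_\la$. In general, the terms of $\wh{J^k}$ containing some $a_n$ or $b_n$ raise the degree by less than $k$. Thus $\Theta(S_\la)=v_\la+\text{lower degree terms}$, and $\Theta$ is bijective.

\begin{definition}
We set $\Phi^J_\la=\Theta^{-1}(v_\la)$.
\end{definition}

By construction, $\Phi_\la^J=S_\la+\text{lower degree terms}$, and its coefficients are polynomials in finitely many $a_n,b_n$. Applying Proposition \ref{finite} repeatedly to each monomial in the $p_k$, we find that in $\Sym(N)$
\begin{equation}\label{stab}
\Phi^J_\la(p_1-c_{1,N},\,p_2-c_{2,N},\,\dots)=\pi_{\la\mid N},\qquad N\ge|\la|.
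\end{equation}
Formula \eqref{hat} with $A=J$ gives $\Phi^J_{(1)}=p_1$ and the recurrence
\begin{equation}\label{pieri}
p_1\Phi^J_\la=\sum_\square\Phi^J_{\la+\square}+b_\la\Phi^J_\la+\sum_\square a_{c(\square)}\Phi^J_{\la-\square},
\qquad b_\la=\sum_i(b_{\la_i-i}-b_{-i}).
\end{equation}
The sums run over the addable and the removable boxes of $\la$, respectively. For a hook, $b_{(i\mid j)}=b_i-b_{-j-1}$.

\subsection{Formal orthogonality}\label{formal}

Now let $a_n>0$. Make the $v_n$ orthogonal, with $\Vert v_n\Vert^2=a_n\Vert v_{n-1}\Vert^2$, and put $e_n=v_n/\Vert v_n\Vert$. Then $J$ takes the symmetric form
\begin{equation}\label{sym}
Je_n=\sqrt{a_{n+1}}\,e_{n+1}+b_ne_n+\sqrt{a_n}\,e_{n-1}.
\end{equation}

\begin{theorem}\label{thmA}
The functions $\Phi^J_\la$ form a formal orthogonal system with
\begin{equation}\label{norm}
h_\la=\prod_{\square\in\la}a_{c(\square)}.
\end{equation}
They satisfy \eqref{giam}, and $\Phi_\la^J$ is a linear combination of the $S_\mu$ with $\mu\subseteq\la$.
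\end{theorem}

\begin{proof}
(a) Define $h_\la$ by \eqref{norm}. It equals $\prod_i\Vert v_{\la_i-i}\Vert^2/\Vert v_{-i}\Vert^2$. Hence \eqref{hat} keeps its form when we pass to the bases $\{e_n\}$ and $\{e_\la=h_\la^{-1/2}v_\la\}$. Declare the $e_\la$ orthonormal. By \eqref{sym}, all $\wh{J^k}$ are then symmetric. Therefore
$$
\E(FG)=\langle\Theta(FG),v_\varnothing\rangle=\langle\Theta F,\Theta G\rangle,
$$
which proves the orthogonality relations.

(b) Take $N\ge|\la|$. The projection $\Sym\to\Sym(N)$ is injective in degrees at most $N$. So \eqref{stab} transfers the Giambelli formula from $\pi_{\la\mid N}$ to $\Phi^J_\la$.

By the Cauchy--Binet formula, $\pi_{\la\mid N}$ involves only Schur polynomials with $\mu\subseteq\la$. A shift of the $p_k$ by constants sends $S_\mu$ to a combination of the $S_\nu$ with $\nu\subseteq\mu$, the coefficients being specializations of $S_{\mu/\nu}$. This gives the last claim.
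\end{proof}

\subsection{Which polynomials can be lifted}

Suppose that for each $N$ we have a system of monic orthogonal polynomials. Index its recurrence coefficients $a_n^{(N)},b_n^{(N)}$ as in \eqref{rec}, and form $\pi_{\la\mid N}$ and $c_{k,N}$. As in \cite{O17}, \cite{CO}, convergence in $\Sym$ means convergence of the coefficients of the Schur expansions.

\begin{corollary}\label{lift}
The polynomials $\pi_{\la\mid N}$ converge in $\Sym$ for all $\la$ if and only if the finite limits
$$
a_n=\lim_{N\to\infty}a_n^{(N)},\qquad b_n=\lim_{N\to\infty}b_n^{(N)},\qquad c_k=\lim_{N\to\infty}c_{k,N}
$$
exist for all $n\in\Z$ and $k\ge1$. The limit functions are $\Phi_\la^J(p_1-c_1,p_2-c_2,\dots)$. They form a formal orthogonal system exactly when all $a_n>0$.
\end{corollary}

\begin{proof}
Sufficiency and the form of the limit follow from \eqref{stab} and the polynomial dependence on $J$. The last claim follows from \eqref{norm}, which is a polynomial identity.

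Conversely, suppose that the $\pi_{\la\mid N}$ converge. The transition matrices to the Schur basis are unitriangular, so their inverses converge too. Hence so do the coefficients of $p_k\pi_{\la\mid N}$ in the basis $\{\pi_{\mu\mid N}\}$. Taking $\la=\mu=\varnothing$ gives the convergence of $c_{k,N}$. Then \eqref{pieri} for hooks gives that of $a^{(N)}_n$ and of $b^{(N)}_i-b^{(N)}_{-j-1}$, $i,j\ge0$. Finally, the coefficient of $\pi_{(1)\mid N}$ in $p_2$ is $b_0^{(N)}+b_{-1}^{(N)}$. So each $b_n^{(N)}$ converges.
\end{proof}

\section{Orthogonality measures and completeness}

In several variables a positive definite functional need not come from a measure. In \cite{O17} the measure is obtained by compactness, which is not available for general $J$. We shall instead extend the $\wh{J^k}$ to strongly commuting self-adjoint operators.

\subsection{The Fock space}\label{fock}

We recall some standard facts, see \cite[\S5.2]{BR} and \cite{Ok}. Let $H=\ell^2(\Z)$ be the complex Hilbert space with basis $\{e_n\}$. Write $H=H_+\oplus H_-$ according to $n\ge0$ or $n<0$, and let $P$ be the projection onto $H_-$.

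Let $\HH$ be the Hilbert space with the orthonormal basis of wedges $e_{n_1}\wedge e_{n_2}\wedge\cdots$, where $n_1>n_2>\cdots$ and $n_{i+1}=n_i-1$ for large $i$. Recording particles and holes identifies $\HH$ with $\bigwedge H_+\otimes\bigwedge\overline{H_-}$. The closed span of the $e_\la$ is denoted by $\HH_0$. It is the part with equally many particles and holes.

$\bullet$ The operator $\psi(\xi)$ of exterior multiplication by $\xi\in H$ has norm $\Vert\xi\Vert$. These operators and their adjoints act irreducibly on $\HH$.

$\bullet$ The rule $\langle\,\cdot\,,\eta\rangle\xi\mapsto\psi(\xi)\psi(\eta)^*$ extends to a linear map $A\mapsto Q(A)$ on trace class operators, with $\Vert Q(A)\Vert\le\Vert A\Vert_1$, $Q(A)^*=Q(A^*)$ and $[Q(A),\psi(\xi)]=\psi(A\xi)$. The operator $Q(A)$ preserves $\HH_0$. If $A$ is also a band matrix, then $Q(A)=\wh A+\tr(PA)$ on $\F$.

$\bullet$ Let $B=B_+\oplus B_-$ be self-adjoint, possibly unbounded. The unitary group $\bigwedge e^{isB_+}\otimes\bigwedge\overline{e^{isB_-}}$ preserves $\HH_0$ and conjugates $\psi(\xi)$ into $\psi(e^{isB}\xi)$. We denote its self-adjoint generator by $d\Gamma(B)$. If $B$ acts on the vectors $e_n$ by a band matrix, then $d\Gamma(B)$ extends $\wh B$.

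\subsection{Existence of the measure}

\begin{theorem}\label{thmM}
For every Jacobi matrix $J$ there is an orthogonality measure $M$ such that $\{\Phi^J_\la\}$ is an orthogonal basis of $L^2(\R^\infty,M)$. If the sequences $a_n$ and $b_n$ are bounded, there is no other orthogonality measure.
\end{theorem}

\begin{proof}
(a) Write the matrix \eqref{sym} as $J=J'+R$, where $R$ consists of the two entries $\sqrt{a_0}$ linking $e_{-1}$ and $e_0$. Each of the two blocks of $J'$ is a real symmetric operator on finitely supported vectors, and so has a self-adjoint extension. Let $B=B_+\oplus B_-$ be the sum of such extensions. Then $C=B+R$ is self-adjoint as well.

The symmetric matrix $R_k=J^k-(J')^k$ has finitely many nonzero entries. We claim that
\begin{equation}\label{powers}
C^k=B^k+R_k,
\end{equation}
with equality of domains. Suppose that this holds for $k$. The vector $R_k\xi$ is finitely supported, so $C^k\xi$ lies in the common domain of $B$ and $C$ if and only if $B^k\xi$ does. Thus $C^{k+1}$ and $B^{k+1}$ have the same domain, and on it
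$$
C^{k+1}\xi=B^{k+1}\xi+RB^k\xi+JR_k\xi .
$$
Since $\langle B^k\xi,e_n\rangle=\langle\xi,(J')^ke_n\rangle$, the operator $RB^k$ acts by the finite matrix $R(J')^k$. As $R(J')^k+JR_k=R_{k+1}$, the claim follows.

(b) Put
$$
T_k=d\Gamma(B^k)+Q(R_k)-\tr(PR_k),\qquad U_k(s)=e^{isT_k}.
$$
The operator $T_k$ is a bounded self-adjoint perturbation of $d\Gamma(B^k)$, hence is self-adjoint. It extends $\wh{J^k}$. Conjugation by
$\big(e^{is\,d\Gamma(B^k)/m}e^{isQ(R_k)/m}\big)^m$ sends $\psi(\xi)$ to
$\psi\big((e^{isB^k/m}e^{isR_k/m})^m\xi\big)$. Let $m\to\infty$ and apply the Trotter formula in $\HH$ and in $H$. By \eqref{powers},
\begin{equation}\label{conj}
U_k(s)\,\psi(\xi)\,U_k(-s)=\psi(e^{isC^k}\xi).
\end{equation}
The same approximation shows that $U_k(s)$ preserves $\HH_0$.

(c) The groups $e^{isC^k}$ and $e^{itC^l}$ commute. By \eqref{conj} and irreducibility,
$$
U_k(s)U_l(t)=\chi(s,t)\,U_l(t)U_k(s)
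$$
with a scalar $\chi(s,t)$. This function is continuous and is a character in each variable. So $\chi(s,t)=e^{i\kappa st}$ for some real $\kappa$, and
$$
\langle U_l(t)e_\varnothing,U_k(-s)e_\varnothing\rangle=e^{i\kappa st}\langle U_k(s)e_\varnothing,U_l(-t)e_\varnothing\rangle .
$$
The vector $e_\varnothing$ lies in the domains of $T_k$ and $T_l$. Taking the mixed derivative at $s=t=0$, we get
$$
-\langle T_le_\varnothing,T_ke_\varnothing\rangle=i\kappa-\langle T_ke_\varnothing,T_le_\varnothing\rangle .
$$
Both inner products equal $\E(p_kp_l)$. Hence $\kappa=0$, and the $T_k$ commute strongly.

(d) Consider the joint spectral measure of $T=(T_1,T_2,\dots)$ on $\R^\infty$, and let $M$ be the associated probability measure for the vector $e_\varnothing$. The map $W:f\mapsto f(T)e_\varnothing$ is an isometry of $L^2(\R^\infty,M)$ into $\HH$. Its image lies in $\HH_0$ by (b).

Suppose that $F\in\Sym$ is square integrable and $WF=\Theta F$. This vector lies in $\F$, hence in the domain of $T_k$, and its spectral measure is $|F|^2M$. So $p_kF$ is square integrable, and $W(p_kF)=T_k\Theta F=\Theta(p_kF)$. By induction, $W=\Theta$ on $\Sym$.

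Thus $W\Phi^J_\la=v_\la$. Since the $v_\la$ form an orthogonal basis of $\HH_0$, the $\Phi_\la^J$ form an orthogonal basis of $L^2(\R^\infty,M)$.

(e) Let $a_n$ and $b_n$ be bounded. For $A=J^k$, the nonzero off-diagonal terms of \eqref{hat} have $-\ell(\la)\le m\le\la_1+k$. So the absolute values of the coordinates of $\wh{J^k}e_\la$ sum to at most $C_k(1+|\la|)$, for a constant $C_k$. It follows that $|\E(p_k^m)|\le(kC_k)^m\,m!$. Under any orthogonality measure, the Laplace transform of $(p_1,\dots,p_k)$ therefore converges near $0$ and is determined by $\E$. This determines the measure.
\end{proof}

\begin{remark}
Definition 1.1 of \cite{O17} asks for a locally compact space. By inner regularity, $M$ is carried by countably many disjoint compact subsets of $\R^\infty$, and their topological disjoint union is such a space. So $\{\Phi_\la^J\}$ is always an orthogonal system in the sense of \cite{O17}.
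\end{remark}

\section{The converse theorem}

\subsection{Statement and proof}

We shall use the straightening law for minors. Let $z_{ij}$, $i,j\ge0$, be indeterminates, and let $D_\la=\det[z_{i_rj_s}]$ be the minor given by the Frobenius coordinates of $\la$. Then $D_\la D_\mu$ is a linear combination of products $D_\rho D_\si$ with
\begin{equation}\label{straight}
\rho\subseteq\la\cap\mu,\qquad|\rho|+|\si|=|\la|+|\mu|.
\end{equation}
Indeed, for $\la$ in a fixed rectangle the $D_\la$ are, up to sign, the Pl\"ucker coordinates on the big cell of a Grassmannian, and inclusion of diagrams is the standard order on these coordinates. The first condition is then \cite[Theorem 4.3]{BV}. The second one is homogeneity for $\deg z_{ij}=i+j+1$.

\begin{theorem}\label{thmB}
Every formal orthogonal system $\{\Phi_\la\}$ satisfying \eqref{giam} is equivalent to $\{\Phi^J_\la\}$ for some Jacobi matrix $J$. Two Jacobi matrices give equivalent systems if and only if they differ by a scalar.
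\end{theorem}

\begin{proof}
(a) Put $y=\Phi_{(1)}$. Each $\Phi_\si$ is orthogonal to all elements of lower degree, so $\E(y\Phi_\rho\Phi_\si)=0$ when $|\si|-|\rho|\ge2$. If $|\la|=|\mu|$ and $\la\ne\mu$, all pairs in \eqref{straight} have this property. Hence $\E(y\Phi_\la\Phi_\mu)=0$.

The top degree terms of $y\Phi_\la$ are given by the Pieri rule for the Schur functions. The terms of degree less than $|\la|$ then follow from the symmetry of $\E(y\Phi_\la\Phi_\mu)$. We obtain, with some real $\be_\la$,
\begin{equation}\label{pieri2}
y\Phi_\la=\sum_\square\Phi_{\la+\square}+\be_\la\Phi_\la+\sum_\square\frac{h_\la}{h_{\la-\square}}\Phi_{\la-\square}.
\end{equation}

(b) Let $i,j\ge1$, and consider the four hooks
$$
\rho=(i-1\mid j-1),\quad\la=(i\mid j-1),\quad\mu=(i-1\mid j),\quad\si=(i\mid j).
$$
By \eqref{giam}, $\Phi_\rho\Phi_\si-\Phi_\la\Phi_\mu=\Phi_{(i,i-1\mid j,j-1)}$, a basis element of degree at least $4$. So
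$$
\E(y^m\Phi_\rho\Phi_\si)=\E(y^m\Phi_\la\Phi_\mu),\qquad m=2,3.
$$
We compute both sides from \eqref{pieri2} as sums over paths in the Young graph. The two-step paths from $\rho$ to $\si$ pass through $\la$ or $\mu$. Those from $\la$ to $\mu$ pass through $\si$ or $\rho$. For $m=2$ this gives $2h_\si=h_\si+h_\la h_\mu/h_\rho$, that is,
\begin{equation}\label{hmult}
h_\rho h_\si=h_\la h_\mu .
\end{equation}
In particular, each of the four paths contributes $h_\si$. For $m=3$ the paths are the same, with one pause inserted at any of the three vertices. Thus
$$
2\be_\rho+2\be_\si+\be_\la+\be_\mu=2\be_\la+2\be_\mu+\be_\rho+\be_\si ,
$$
that is,
\begin{equation}\label{badd}
\be_\rho+\be_\si=\be_\la+\be_\mu .
\end{equation}
By \eqref{hmult} and \eqref{badd}, there are $a_n>0$ and $b_n\in\R$, $n\in\Z$, such that
$$
h_{(i\mid j)}=a_{-j}a_{-j+1}\cdots a_i,\qquad\be_{(i\mid j)}=b_i-b_{-j-1},\qquad i,j\ge0.
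$$
Let $J$ be the corresponding Jacobi matrix.

(c) Write $Z_{ij}=\Phi_{(i\mid j)}$ and $Z_{-1,j}=Z_{i,-1}=0$. Apply \eqref{pieri2} to $(i\mid j)$. If $i,j\ge1$, there is exactly one term which is not a hook, namely $\Phi_{(i,0\mid j,0)}=yZ_{ij}-Z_{i0}Z_{0j}$. If $ij=0$, this term is absent and $yZ_{ij}=Z_{i0}Z_{0j}$. In all cases
\begin{multline}\label{riccati}
Z_{i0}Z_{0j}=Z_{i+1,j}+Z_{i,j+1}+(b_i-b_{-j-1})Z_{ij}\\
+a_iZ_{i-1,j}+a_{-j}Z_{i,j-1}+a_0\de_{i0}\de_{j0}.
\end{multline}
By \eqref{pieri} and Theorem \ref{thmA}, the functions $Z^J_{ij}=\Phi^J_{(i\mid j)}$ satisfy the same equations.

Both $Z_{i0}$ and $Z^J_{i0}$ have the complete symmetric function $S_{(i+1)}$ as top term. So each of the two sequences freely generates $\Sym$, and the automorphism $\theta$ defined by $\theta(Z_{i0}^J)=Z_{i0}$ is an equivalence. Equation \eqref{riccati} expresses $Z_{i,j+1}$ through elements with second index at most $j$. By induction on $j$, we get $\theta(Z^J_{ij})=Z_{ij}$ for all $i,j$. By \eqref{giam}, $\theta(\Phi_\la^J)=\Phi_\la$ for all $\la$.

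(d) Equivalent systems have the same coefficients in \eqref{pieri2}. These determine all $a_n$ and all differences $b_i-b_{-j-1}$. Conversely, adding a scalar to $J$ does not change \eqref{riccati}, so by (c) it gives an equivalent system.
\end{proof}

Combined with Theorem \ref{thmM}, this shows that every formal orthogonal system satisfying \eqref{giam} is an orthogonal basis of some space $L^2(\R^\infty,M)$.

\subsection{A system outside the classification}

\begin{example}\label{poisson}
Let $p_1,p_2,\dots$ be independent random variables. Let $p_1+1$ be Poisson with mean $1$, and let $p_k$ be centered Gaussian with variance $k$ for $k\ge2$. The monic orthogonal polynomials $P^{(k)}_m(p_k)$ are Charlier or Hermite polynomials, and in both cases their squared norms are $k^mm!$. Hence the linear map
$$
\prod_kp_k^{m_k}\mapsto\prod_kP^{(k)}_{m_k}(p_k)
$$
is an isometry from $\Sym$ with the Hall inner product into $L^2$. The images $\Phi_\la$ of the Schur functions form an orthogonal system with $h_\la=1$.

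Here $\Phi_{(2)}$ and $\Phi_{(1,1)}$ equal $\frac12(P_2^{(1)}(p_1)\pm p_2)$. The Charlier recurrence reads $xP^{(1)}_m=P^{(1)}_{m+1}+mP^{(1)}_m+mP^{(1)}_{m-1}$, so $\E(p_1\Phi_{(2)}\Phi_{(1,1)})=1$. This contradicts \eqref{pieri2}. The system is therefore not equivalent to any $\{\Phi^J_\la\}$.
\end{example}

\section{Compactness and point configurations}

\subsection{The trace class case}

Let $\De\subset\R\setminus\{0\}$ be a countable set with $\sum_{x\in\De}|x|<\infty$, and let $\Om=\{0,1\}^\De$ be the compact space of its subsets. The sums $p_k(X)=\sum_{x\in X}x^k$ are continuous on $\Om$. The determinantal measure $M_K$ with kernel $K$ is characterized by
$$
M_K\{X:x_1,\dots,x_m\in X\}=\det[K(x_i,x_j)]_{i,j=1}^m
$$
for distinct points $x_1,\dots,x_m$.

\begin{theorem}\label{thmC}
{\rm(i)} Let $M$ be an orthogonality measure for $\{\Phi_\la^J\}$. The following are equivalent{\rm:} $M$ has compact support{\rm;} $p_1\in L^\infty(M)${\rm;} for some $b\in\R$,
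\begin{equation}\label{trace}
\sum_{n\in\Z}\big(\sqrt{a_n}+|b_n-b|\big)<\infty .
\end{equation}

{\rm(ii)} Suppose that \eqref{trace} holds with $b=0$. Then \eqref{sym} is a trace class operator with simple eigenvalues. Let $\De$ be the set of its nonzero eigenvalues, let $\xi_x$ be real unit eigenvectors, and put $K(x,y)=\langle P\xi_x,\xi_y\rangle$ and $c_k=\tr(PJ^k)$. Then
\begin{equation}\label{CD}
K(x,y)=\sqrt{a_0}\ \frac{\xi_x(0)\xi_y(-1)-\xi_x(-1)\xi_y(0)}{x-y},\qquad x\ne y,
\end{equation}
and the symmetric functions
\begin{equation}\label{shifted}
X\mapsto\Phi^J_\la\big(p_1(X)-c_1,\,p_2(X)-c_2,\,\dots\big)
\end{equation}
form an orthogonal basis of $L^2(\Om,M_K)$, with squared norms \eqref{norm}.
\end{theorem}

\begin{proof}
(a) We begin with (ii). The entries of $J$ are absolutely summable, so $J$ is of trace class. For two eigenvectors $\xi,\eta$ with the same eigenvalue, the Wronskian
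$$
\sqrt{a_n}\,\big(\xi(n)\eta(n-1)-\xi(n-1)\eta(n)\big)
$$
is independent of $n$ and tends to $0$. So $\xi$ and $\eta$ are proportional. Formula \eqref{CD} follows from $(x-y)K(x,y)=\langle(PJ-JP)\xi_x,\xi_y\rangle$.

The operators $n_x=\psi(\xi_x)\psi(\xi_x)^*$, $x\in\De$, are commuting projections preserving $\HH_0$. By Wick's formula, for distinct points,
$$
\langle n_{x_1}\cdots n_{x_m}e_\varnothing,e_\varnothing\rangle=\det[K(x_i,x_j)].
$$
Thus their joint distribution in the state $e_\varnothing$ is $M_K$, and the spectral theorem gives an isometry $L^2(\Om,M_K)\to\HH_0$ taking $1$ to $e_\varnothing$. It turns multiplication by $p_k(X)$ into the operator $\sum_xx^kn_x=Q(J^k)$, which equals $\wh{J^k}+c_k$ on $\F$. So it takes the function \eqref{shifted} to $v_\la$. This proves (ii).

(b) Suppose that \eqref{trace} holds. By Theorem \ref{thmB} we may assume $b=0$. By (ii), the image of $M_K$ under the continuous map $X\mapsto(p_k(X)-c_k)_{k\ge1}$ is an orthogonality measure with compact support. It equals $M$ by the uniqueness claim of Theorem \ref{thmM}. Compact support clearly implies $p_1\in L^\infty(M)$.

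(c) Finally, suppose that $|p_1|\le C$ almost everywhere. Then $\Vert\wh J\Vert\le C$ on $\F$, and so $|b_\la|\le C$ for all $\la$. In Frobenius coordinates this says that
$$
\Big|\sum_{n\in I}b_n-\sum_{n\in I'}b_n\Big|\le C
$$
for all finite sets $I\subset\Z_{\ge0}$ and $I'\subset\Z_{<0}$ of equal size. In particular, the $b_n$ are bounded. Let $b$ be a limit point of $b_n$ as $n\to-\infty$. Given $I$, choose $I'$ with $\sum_{n\in I'}|b_n-b|\le1$. Then $|\sum_{n\in I}(b_n-b)|\le C+1$. Since $I$ is arbitrary, $\sum_{n\ge0}|b_n-b|<\infty$. Exchanging the roles of $I$ and $I'$ gives $\sum_{n<0}|b_n-b|<\infty$.

The staircase diagram $(m,m-1,\dots,1)$ has $m+1$ addable boxes, with contents $-m,-m+2,\dots,m$, and any subset of them can be added. Let $w=2^{-(m+1)/2}\sum e_\la$, the sum being over the resulting $2^{m+1}$ diagrams. Then $\Vert w\Vert=1$ and
$$
\langle\wh Jw,w\rangle=\sqrt{a_{-m}}+\sqrt{a_{-m+2}}+\dots+\sqrt{a_m}+2^{-m-1}\sum b_\la .
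$$
The sum of the square roots is therefore at most $2C$. Taking $m$ large of either parity gives $\sum_n\sqrt{a_n}\le4C$.
\end{proof}

\subsection{Integrable projection kernels}

One can also start from the point process.

\begin{theorem}\label{thmK}
Let $\De\subset\R\setminus\{0\}$ satisfy $\sum_{x\in\De}|x|<\infty$. Let $K$ be an orthogonal projection in the real space $\ell^2(\De)$, of infinite rank and corank, with $0<K(x,x)<1$ for all $x$. Suppose that
$$
(x-y)K(x,y)=f(x)g(y)-g(x)f(y)
$$
for some functions $f,g$. Then $(\De,K)$ arises from a Jacobi matrix as in Theorem \ref{thmC}{\rm(ii)}. In particular, $L^2(\Om,M_K)$ has an orthogonal basis of the form $S_\la+\text{\rm lower degree terms}$.
\end{theorem}

\begin{proof}
Let $Y$ be the operator of multiplication by $x$, and put $L=(1-K)YK$. The commutator $[Y,K]=L-L^*$ has rank $2\operatorname{rank}L$. By hypothesis this rank is at most $2$, and it is not zero because $K$ is not diagonal. So $L=\sqrt{a_0}\,\langle\,\cdot\,,e_{-1}\rangle e_0$, where $a_0>0$ and $e_{-1}\in\operatorname{Ran}K$, $e_0\in\operatorname{Ker}K$ are unit vectors.

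Let $H_-$ be the cyclic subspace of $KYK$ generated by $e_{-1}$, and $H_+$ that of $(1-K)Y(1-K)$ generated by $e_0$. The sum $H_+\oplus H_-$ is invariant under $Y$. So is its orthogonal complement, on which $[Y,K]$ vanishes. If the complement were nonzero, it would contain an eigenvector $\de_x$ of the compact operator $Y$. Then $K\de_x$ would be proportional to $\de_x$, contradicting $0<K(x,x)<1$.

Thus $H_-=\operatorname{Ran}K$ and $H_+=\operatorname{Ker}K$. The Gram--Schmidt process in these two cyclic subspaces gives orthonormal bases $e_{-1},e_{-2},\dots$ and $e_0,e_1,\dots$ in which $Y$ has the form \eqref{sym} and $K=P$. Since $Y$ is of trace class, each diagonal of its matrix is absolutely summable.
\end{proof}

\begin{example}
Every infinite set $\De\subset\R\setminus\{0\}$ with $\sum|x|<\infty$ carries such kernels. Split it into infinite parts $\De_+$ and $\De_-$. Let $d(x)>0$ be the distance from $x$ to the rest of $\De$, and take any positive function $u$ with $\sum u(x)^2/d(x)<\infty$. The matrix $G(x,y)=u(x)u(y)/(x-y)$ defines a Hilbert--Schmidt operator $\ell^2(\De_-)\to\ell^2(\De_+)$.

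Let $K$ be the projection onto the graph of $G$. Since $YG-GY$ has rank one, $(1-K)YK$ has rank at most one, and $[Y,K]$ has the required form. As $G$ has no zero entries, neither the graph nor its orthogonal complement contains a vector $\de_x$. Hence $0<K(x,x)<1$.
\end{example}

\section{Examples and concluding remarks}

Throughout this section $0<q<1$. The recurrence coefficients of the classical polynomials are taken from \cite[\S14.1 and \S14.5]{KLS}.

\subsection{Big $q$-Jacobi symmetric functions}

Let $(\al,\be,\ga,\de)$ be admissible in the sense of \cite{O17}, and put $s=\ga\de q/(\al\be)<0$. Define $J$ by
\begin{gather*}
a_n=\frac{sq^{2n+2}}{\al\be}\cdot
\frac{(1-\frac\ga\al q^{n+1})(1-\frac\ga\be q^{n+1})(1-\frac\de\al q^{n+1})(1-\frac\de\be q^{n+1})}{(1-sq^{2n})(1-sq^{2n+1})^2(1-sq^{2n+2})},\\
b_n=\si_{n+1}-\si_n,\qquad
\si_n=\frac{q\,(\al+\be-(\ga+\de)q^{n+1})}{(1-q)\,\al\be\,(1-sq^{2n+1})}.
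\end{gather*}
The polynomials used in \cite{O17} at level $N$ have the coefficients
\begin{gather*}
a_n^{(N)}=(1-q^{N+n})(1-s^{-1}q^{N-n-1})\,a_n,\\
b_n^{(N)}=(1-q^{N+n+1})\si_{n+1}-(1-q^{N+n})\si_n .
\end{gather*}
These tend to $a_n$ and $b_n$, and are $O(q^{|n|})$ uniformly in $N$ and $n\ge-N$. By dominated convergence, $c_{k,N}\to\tr(PJ^k)$. By Corollary \ref{lift}, the functions $\Phi_\la(\,\cdot\,;q,\al,\be,\ga,\de)$ of \cite{O17} are exactly the functions \eqref{shifted} for this $J$. Formula \eqref{norm} becomes the norm formula of \cite[Theorem 4.1]{O17}.

\subsection{The Askey--Wilson level}\label{AW}

Let $t_0,\dots,t_3$ and $T$ be nonzero, and put $\tau=t_0t_1t_2t_3$. Set
$$
A(z)=\frac{(1-\tau z/q)\prod_{j=1}^3(1-t_0t_jz)}{t_0(1-\tau z^2/q)(1-\tau z^2)},\qquad
C(z)=\frac{t_0(1-z)\prod_{1\le i<j\le3}(1-t_it_jz/q)}{(1-\tau z^2/q^2)(1-\tau z^2/q)},
$$
\begin{equation}\label{awJ}
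a_n=A(Tq^{n-1})\,C(Tq^n),\qquad b_n=t_0+t_0^{-1}-A(Tq^n)-C(Tq^n).
\end{equation}
For $T=q^N$, the recurrence \eqref{rec} gives the monic Askey--Wilson polynomials in $x=u+u^{-1}$. The expressions \eqref{awJ} are symmetric in the $t_j$.

Let $\wt K_\la$ be Rains' lifted Koornwinder functions with $t=q$; see \cite[\S7]{R} and \cite[\S2.6]{RW}. Their coefficients are rational in $q,T,t_j$, symmetric in the $t_j$, and regular for $\tau T^2\notin q^\Z$. For $T=q^N$ and $N\ge\ell(\la)$, the value of $\wt K_\la$ at $(u_1^{\pm1},\dots,u_N^{\pm1})$ is the Koornwinder polynomial. For $t=q$ this is \eqref{det} with $x_i=u_i+u_i^{-1}$.

\begin{corollary}
Let $T$ be real, let the collection $\{t_j\}$ be stable under complex conjugation, and let $\tau T^2\notin q^\Z$. The $\wt K_\la$ form a formal orthogonal system if and only if all $a_n$ in \eqref{awJ} are positive. In this case they have a unique orthogonality measure and form an orthogonal basis of its $L^2$ space. The support of the measure is not compact.
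\end{corollary}

\begin{proof}
Let $\E$ be the functional attached to $\{\wt K_\la\}$, and put
$$
p'_k=\sum_{0\le j<k/2}\binom kj\,p_{k-2j}.
$$
Then $p_k(x_1,\dots,x_N)$ and $p'_k(u_1^{\pm1},\dots,u_N^{\pm1})$ differ by a constant. Since $c_{k,N}$ is the mean of the former, \eqref{stab} gives
$$
\wt K_\la=\Phi^J_\la\big(p'_1-\E(p_1'),\,p'_2-\E(p'_2),\,\dots\big)
$$
for generic $t_j$ and $T=q^N$ with $N$ large. By rationality this holds identically. Under our assumptions all constants involved are real. So the claims follow from \eqref{norm} and Theorems \ref{thmA}, \ref{thmM} and \ref{thmC}, because $a_n\to1$ and $b_n\to0$ as $n\to\pm\infty$.
\end{proof}

The positivity condition holds on an open set of six real parameters, counting $q$. Take $t_1=\bar t_0\notin\R$ and $t_2>0>t_3$, and let $T$ and $T|t_0|^2/q$ lie in the same interval $(q^{m+1},q^m)$. Then $\tau<0$. The factors $1-Tq^n$ and $1-T|t_0|^2q^{n-1}$ of $a_n$ have the same sign. All its other factors are positive or occur in complex conjugate pairs.

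\subsection{The $q$-Racah level without truncation}\label{racah}

In \eqref{awJ}, put $t_j=\varepsilon r_j$ with real nonzero $r_j$ and $\varepsilon^2=-q/T$. Divide the variable $x$ by $\varepsilon$ and let $T\to0$. Up to notation, this is the limit regime of the $q$-Racah symmetric functions of \cite{CO}, taken with purely imaginary parameters. With $r=r_0r_1r_2r_3$ we obtain
$$
a_n=\frac{rq^{n-1}\prod_{0\le i<j\le3}(1+r_ir_jq^n)}{(1-rq^{2n-1})(1-rq^{2n})^2(1-rq^{2n+1})},
$$
$$
b_n=r_0-\frac{rq^n\prod_{j=1}^3(1+r_0r_jq^{n+1})}{r_0(1-rq^{2n+1})(1-rq^{2n+2})}
-\frac{r_0\prod_{1\le i<j\le3}(1+r_ir_jq^n)}{(1-rq^{2n})(1-rq^{2n+1})}.
$$
Both sequences are $O(q^{|n|})$.

Let $r_0,r_1>0>r_2,r_3$, and suppose that
$$
1<|r_0r_2|<q^{-1},\qquad|r_0r_3|,\ |r_1r_2|,\ |r_1r_3|,\ r\in(q,1).
$$
This open set contains $(1+3\eta,\,1,\,-1+\eta,\,-1+4\eta)$ for small $\eta>0$. For $n\ge1$ all factors of $a_n$ are positive. For $n=0$, three factors in the numerator and one in the denominator are negative. For $n\le-1$, four factors in the numerator are negative and the denominator is positive. So all $a_n>0$, and Theorem \ref{thmC} applies. It gives an orthogonal basis at the $q$-Racah level on a compact space of point configurations, in which no $\Phi_\la$ vanishes.

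\subsection{Two questions}

We do not know whether the Giambelli formula in Theorem \ref{thmB} can be replaced by the condition that $\Phi_\la$ involves only the $S_\mu$ with $\mu\subseteq\la$. Nor do we know whether, for $t\ne q$, positive definiteness of Rains' functional always yields a measure. The proof of Theorem \ref{thmM} depends on free fermions and does not apply there.

\end{document}
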